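\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\ad{\operatorname{ad}}

\title{\bf The Sierra--Walton conjecture for Lie algebras of polynomial growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sierra--Walton conjecture says that an infinite dimensional Lie algebra never has a Noetherian enveloping algebra. We prove it for all Lie algebras of polynomial growth over all fields of characteristic $p>0$, without any assumption of grading or simplicity. The proof also covers growth $n^{c\log_pn}$ with $c<\frac12$. By the same method we show that, over a finite field, every infinite dimensional positively graded Lie algebra of finite width has an infinite dimensional abelian subalgebra.
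\end{abstract}

\section{Introduction}

The enveloping algebra $U(L)$ of a finite dimensional Lie algebra $L$ is Noetherian. Amayo and Stewart \cite{AS} asked whether the converse holds, and Sierra and Walton \cite{SW} conjectured that it does. In characteristic zero they proved it for the Witt algebra, and deduced it for simple $\Z$-graded Lie algebras of polynomial growth. Still in characteristic zero, it was then proved for Krichever--Novikov algebras \cite{Bu}, for derivation algebras of finitely generated associative algebras \cite{BB}, for simple $\Z^n$-graded Lie algebras \cite{AM}, and for perfect graded Lie algebras \cite{M}.

Less is known in characteristic $p>0$. The closest earlier result is the recent theorem of Summerfield and Topley \cite{ST}. It covers graded Lie algebras which have a finite dimensional component of degree zero and contain an $\mathbb N$-graded subalgebra of nonzero polylogarithmic growth. The natural next class is that of Lie algebras of polynomial growth, for which no classification is available. In this paper we settle the conjecture for this whole class in characteristic $p$.

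Unless otherwise stated, $\F$ is an arbitrary field of characteristic $p>0$ and all algebras are over $\F$. The antipode interchanges left and right ideals of $U(L)$, so ``Noetherian'' may be read on either side.

\begin{defi}
For a nonzero finite dimensional subspace $X$ of a Lie algebra $L$, let $X_n$ be the span of all Lie monomials of length at most $n$ in elements of $X$, and set $\gamma_X(n)=\dim X_n$. We say that $L$ has \emph{polynomial growth} if every $\gamma_X$ is bounded by a polynomial, which may depend on $X$. We say that $L$ has \emph{slow growth} if for every $X$
\begin{equation}\label{slow}
\liminf_{n\to\infty}\frac{\log_p\gamma_X(n)}{(\log_pn)^2}<\frac12 .
\end{equation}
\end{defi}

Polynomial growth implies slow growth. Examples are all Lie algebras of finite Gelfand--Kirillov dimension, all $\Z^r$-graded Lie algebras with polynomially bounded multiplicities, and all Lie algebras of vector fields on an affine variety (see Section 4).

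Our main result (Theorem \ref{main}) is that $U(L)$ is not Noetherian as soon as $L$ has an infinite dimensional subalgebra of slow growth. Compared with \cite{ST}, the grading is removed and the admissible growth passes from polylogarithmic to superpolynomial. The reason is structural: the span of $L$ and its $p$-th powers in $U(L)$ contains an infinite dimensional abelian subalgebra. We do not prove the conjecture for arbitrary growth, nor over fields of characteristic zero.

The proof of the main result resembles Liu's treatment of uniformly bounded modules over Lie algebras related to the Virasoro algebra \cite[Lemma 3.1 and Theorem 3.2]{L}. He first reduces to the case where the elements of an abelian ideal act nonsingularly. The finite dimension of a weight space then forces a polynomial relation, and differentiating this relation along the Lie algebra gives a contradiction. We work with the adjoint module. In characteristic $p$ the derivative $[x^p,y]$ drops all the way down into $L$, so finite dimensionality now forces many polynomials to have derivative zero (Lemma \ref{key}). In Theorem \ref{width} we use Liu's minimal polynomial argument in its original form. Two other ingredients are classical: the use of $p$-th powers in $U(L)$, due to Jacobson \cite{J}, and the choice of a maximal abelian subalgebra with infinite centralizer, familiar from the Hall--Kulatilaka theorem on groups \cite{HK}.

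Section 2 fixes notation and gives a criterion for $U(L)$ not to be Noetherian. Section 3 contains the key lemma and the main theorem. Section 4 treats graded Lie algebras, Lie algebras of operators, Lie superalgebras and Lie rings.

\section{Basics}

The facts in this section are standard. We include the short proofs.

For a subset $S$ and a subalgebra $K$ of a Lie algebra, $C_K(S)$ denotes the set of elements of $K$ commuting with $S$. By the PBW theorem, $\operatorname{gr}U(L)$ is the symmetric algebra $S(L)$, and $U(L)$ is a free right $U(K)$-module for every subalgebra $K$ of $L$. Hence if $U(L)$ is Noetherian, so is the enveloping algebra of every subalgebra and of every quotient of $L$.

We need two identities valid in any associative algebra of characteristic $p$ (see \cite[Chapter V]{J}). First, $\ad(x^p)=(\ad x)^p$. Second, $(x+z)^p-x^p-z^p$ lies in the Lie algebra generated by $x$ and $z$. Set
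$$P(L)=L+\operatorname{span}_\F\{x^p\mid x\in L\}\subset U(L).$$
If $\{e_j\}$ is a basis of $L$, the second identity and the PBW theorem give
\begin{equation}\label{basis}
P(L)=L\oplus\bigoplus_j\F e_j^p .
\end{equation}
For $x,z\in L$ we have $[x^p,z]=(\ad x)^pz\in L$, and therefore $[x^p,z^p]=(\ad x)^{p-1}[x,z^p]\in L$. Thus $P(L)$ is a Lie algebra and
\begin{equation}\label{der}
[P(L),P(L)]\subset L .
\end{equation}
If $K$ is a subalgebra of $L$, then $P(K)$ is a subalgebra of $P(L)$.

\begin{prop}\label{free}
Suppose that $P(L)$ has an infinite dimensional abelian subalgebra $B$. Then $U(L)$ is a free right module over a polynomial subalgebra in infinitely many variables, and $U(L)$ is not Noetherian.
\end{prop}

\noindent{\bf Proof.}
Choose $b_1,b_2,\ldots\in B$ which either are linearly independent elements of $L$, or are linearly independent modulo $L$. Let $\bar b_i\in S(L)$ be their leading terms.

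In the first case, $S(L)$ is a polynomial ring in the $\bar b_i$ and some further homogeneous variables. In the second case, (\ref{basis}) shows that the $\bar b_i$ are linearly independent in the span of the $e_j^p$. So the subring $\F[e_j^p]_j$ of $S(L)$ is a polynomial ring in the $\bar b_i$ and some further homogeneous variables. Moreover $S(L)$ is free over this subring, with basis the monomials whose exponents are all less than $p$.

In both cases the $\bar b_i$ are algebraically independent, and $S(L)$ has a homogeneous basis $\{\bar u_\kappa\}$ over $\F[\bar b_1,\bar b_2,\ldots]$. Lift each $\bar u_\kappa$ to $u_\kappa\in U(L)$. Since the $b_i$ commute, they generate a polynomial ring $A$, and $U(L)=\bigoplus_\kappa u_\kappa A$. For an ideal $I$ of $A$ we get $U(L)I=\bigoplus_\kappa u_\kappa I$. Hence the left ideals $U(L)b_1+\cdots+U(L)b_n$ form a strictly ascending chain. \qed

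\begin{lemm}\label{fc}
An infinite dimensional Lie algebra $C$ with $\dim[C,C]<\infty$ has an infinite dimensional abelian subalgebra.
\end{lemm}

\noindent{\bf Proof.}
Let $H$ be a finite dimensional abelian subalgebra. Its centralizer is the kernel of a linear map $C\to\operatorname{Hom}(H,[C,C])$, so it has finite codimension and is larger than $H$. Thus $H$ can be enlarged by one dimension. Repeat this and take the union. \qed

\section{Enveloping algebras of Lie algebras of slow growth}

In this section we show that an infinite dimensional Lie algebra to which Proposition \ref{free} does not apply must grow quickly.

\begin{lemm}\label{key}
Let $X$ be a nonzero finite dimensional subspace of a Lie algebra $K$, and let $y\in X$. Then for all $n\ge p$,
$$\dim C_{P(K)}(y)\ \ge\ \gamma_X(\lfloor n/p\rfloor)-\bigl(\gamma_X(n+1)-\gamma_X(n)\bigr).$$
\end{lemm}

\noindent{\bf Proof.}
Put $m=\lfloor n/p\rfloor$, and let $x_1,\ldots,x_r$ be a basis of $X_m$. By (\ref{basis}), the subspace
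$$W=X_n+\F x_1^p+\cdots+\F x_r^p\subset P(K)$$
has dimension $\gamma_X(n)+\gamma_X(m)$. Now differentiate its elements by $y$. We have $[X_n,y]\subset X_{n+1}$, and
$$[x_i^p,y]=(\ad x_i)^py\in X_{pm+1}\subset X_{n+1}.$$
So $w\mapsto[w,y]$ maps $W$ into $X_{n+1}$. Its kernel lies in $C_{P(K)}(y)$ and has dimension at least $\gamma_X(n)+\gamma_X(m)-\gamma_X(n+1)$. \qed

\begin{theo}\label{dich}
Let $L$ be any infinite dimensional Lie algebra over $\F$. Then at least one of the following holds.

{\rm(a)} $P(L)$ has an infinite dimensional abelian subalgebra.

{\rm(b)} There is a finite dimensional subspace $X$ of $L$ such that
$$\gamma_X\bigl((p+k)p^{k-1}\bigr)\ge p^{k(k-1)/2}\quad\hbox{for all }k\ge0 .$$
In particular, {\rm(a)} holds if $L$ has slow growth.
\end{theo}

\noindent{\bf Proof.}
Assume that (a) fails. Consider the abelian subalgebras $H$ of $L$ for which $C_L(H)$ is infinite dimensional; $H=0$ is one of them. They are finite dimensional. They contain no infinite strictly ascending chain, because the union of such a chain would be abelian and infinite dimensional. Choose a maximal one $H$, set $K=C_L(H)$, and choose $y\in K\setminus H$. The subalgebra $H+\F y$ is abelian and larger than $H$. Hence
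$$C_K(y)=C_L(H+\F y)$$
is finite dimensional. In other words, $\ad y$ is nonsingular on $K$ up to a finite dimensional kernel.

\smallskip
\noindent{\bf Claim.} $C=C_{P(K)}(y)$ is finite dimensional.

Indeed, $C$ is a Lie subalgebra of $P(L)$, and (\ref{der}) for $K$ gives $[C,C]\subset C\cap K=C_K(y)$. If $C$ were infinite dimensional, then (a) would follow from Lemma \ref{fc}. This proves the Claim.

\smallskip
Let $c=\dim C$. Choose a finite dimensional subspace $X$ of $K$ with $y\in X$ and $\dim X>c$, and put $g(n)=\gamma_X(n)-c$. The function $g$ is nondecreasing and $g(1)\ge1$. By Lemma \ref{key},
\begin{equation}\label{rec}
g(n+1)-g(n)\ge g(\lfloor n/p\rfloor)\qquad(n\ge p).
\end{equation}
Set $m_k=(p+k)p^{k-1}$, so that $m_0=1$ and $m_{k+1}=pm_k+p^k$. Summing (\ref{rec}) over the $p^k$ integers $n$ with $pm_k\le n<m_{k+1}$, we obtain
$$g(m_{k+1})\ge g(pm_k)+p^kg(m_k)\ge p^kg(m_k).$$
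By induction $g(m_k)\ge p^{k(k-1)/2}$, which gives (b).

Finally, suppose that (b) holds and $m_k\le n<m_{k+1}$. Then
$$\log_p\gamma_X(n)\ge \frac{k(k-1)}2,\qquad \log_pn\le k+\log_p(p+k+1).$$
So the lower limit in (\ref{slow}) is at least $\frac12$, and $L$ does not have slow growth. \qed

\medskip
\noindent{\bf Remark.}
With equality, (\ref{rec}) is a recurrence of the type studied by Mahler \cite{Ma} for partitions into powers of $p$. This is the origin of the constant $\frac12$.

Some growth condition is necessary for (a). If $L$ is free of rank two, the centralizer of a nonscalar element of $U(L)$ is a polynomial ring in one variable \cite{Be}. Such a ring meets the space of elements of PBW degree at most $p$ in dimension at most $p+1$, so (a) fails.

\medskip
Combining Theorem \ref{dich} with Proposition \ref{free} gives our main result.

\begin{theo}\label{main}
Let $L$ be a Lie algebra over a field of characteristic $p>0$. If some quotient of some subalgebra of $L$ is infinite dimensional and of slow growth, then $U(L)$ is not Noetherian. In particular, if $L$ has polynomial growth, then $U(L)$ is Noetherian if and only if $L$ is finite dimensional.
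\end{theo}

\noindent{\bf Proof.}
Let $M$ be such a subquotient. By Theorem \ref{dich} and Proposition \ref{free}, $U(M)$ is not Noetherian. The Noetherian property passes to subalgebras and quotients of $L$, so $U(L)$ is not Noetherian either. If $L$ is finite dimensional, then $\operatorname{gr}U(L)$ is Noetherian, and so is $U(L)$. \qed

\section{Applications to some classes of Lie algebras}

We now apply the result and the method of Section 3 to several families.

\subsection{Graded Lie algebras}

The following is the characteristic $p$ counterpart of the theorem of \cite{SW} on simple graded Lie algebras of polynomial growth. It needs no simplicity.

\begin{prop}
Let $L=\bigoplus_{\alpha\in\Z^r}L_\alpha$ be an infinite dimensional graded Lie algebra such that $\dim L_\alpha$ is bounded by a polynomial in $|\alpha|=\max_i|\alpha_i|$. Then $U(L)$ is not Noetherian.
\end{prop}

\noindent{\bf Proof.}
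If $X\subset\bigoplus_{|\alpha|\le s}L_\alpha$, then $X_n\subset\bigoplus_{|\alpha|\le sn}L_\alpha$. So $L$ has polynomial growth, and Theorem \ref{main} applies. \qed

\medskip
A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ has \emph{finite width} if the numbers $\dim L_i$ are bounded. For these algebras, over finite fields and their algebraic extensions, the abelian subalgebra can be found in $L$ itself.

\begin{theo}\label{width}
Suppose that $\F$ is algebraic over $\F_p$. Then every infinite dimensional graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ of finite width over $\F$ has an infinite dimensional graded abelian subalgebra. In particular, $L$ has a subalgebra which is not finitely generated.
\end{theo}

\noindent{\bf Proof.}
Assume that all graded abelian subalgebras are finite dimensional. As in Theorem \ref{dich}, choose a graded abelian subalgebra $H$ which is maximal among those with infinite dimensional centralizer. Let $K$ be the part of $C_L(H)$ in degrees larger than all degrees of $H$. Then $K$ is an infinite dimensional graded subalgebra, and
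\begin{equation}\label{star}
\dim C_K(x)<\infty\quad\hbox{for every nonzero homogeneous }x\in K.
\end{equation}

Fix $0\ne y\in K_e$ for some $e$, and put $T=\ad y$. Let $M$ be an infinite dimensional graded subalgebra of $K$ containing $y$. By (\ref{star}), $T:M_i\to M_{i+e}$ is injective for large $i$. Since the width is finite, it is bijective for large $i$. Hence
$$r(M)=\dim M_i+\cdots+\dim M_{i+e-1}$$
is independent of $i$ for large $i$. Replace $K$ by such an $M$ with $r(M)$ minimal. Then (\ref{star}) still holds, and every graded subalgebra of $K$ containing $y$ has finite dimension or finite codimension.

\smallskip
\noindent{\bf Claim 1.} There is a homogeneous derivation $b$ of $K$, of some degree $n>0$, such that $by=0$, $b$ is injective on $K_i$ for large $i$, and $n/e\notin\{p^j\mid j\in\Z\}$.

The set of $m$ with $K_m\ne0$ contains an infinite arithmetic progression. So we can choose $0\ne x\in K_m$ such that $m/e\notin\{p^j\mid j\in\Z\}$ and $T:K_i\to K_{i+e}$ is bijective for all $i\ge m$. For each $k\ge0$, the map $D_k=(\ad x)^{p^k}$ is a derivation of degree $mp^k$. It is nonzero, because $\ad x$ is injective in large degrees. There is $x_k\in K_{mp^k}$ with $[x_k,y]=D_ky$. The derivation $b_k=D_k-\ad x_k$ kills $y$, so its kernel has finite dimension or finite codimension.

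Suppose that the kernel of $b_k$ has finite codimension. For homogeneous $z\in K$ and all $w$ of large degree,
$$[b_kz,w]=b_k[z,w]-[z,b_kw]=0.$$
By (\ref{star}), $b_kz=0$. Hence $D_k=\ad x_k$, so $x_k\ne0$ and $[x_k,x]=D_kx=0$. The $x_k$ have distinct degrees, so by (\ref{star}) this cannot happen for all $k$. Thus some $b=b_k$ has finite dimensional kernel, and Claim 1 follows.

\smallskip
Since $by=0$, the operators $b$ and $T$ commute. Choose $N$ such that, for all $i\ge N$, $b$ is injective on $K_i$ and $T:K_i\to K_{i+e}$ is bijective. Set $V=\bigoplus_{i\ge N}K_i$. The operator $h=T^{-n}b^e$ is well defined on $V$. It has degree zero, is invertible, and commutes with $T$. Let $\mu$ be its minimal polynomial on the finite dimensional space $K_N\oplus\cdots\oplus K_{N+e-1}$, so that $\mu(0)\ne0$. This space generates $V$ under $T$, so $\mu(h)V=0$. Therefore
\begin{equation}\label{Q}
Q(T,b)V=0,\qquad\hbox{where } Q(s,\xi)=s^{n\deg\mu}\mu(\xi^e/s^n)\in\F[s,\xi].
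\end{equation}

Let $\F[s,t,\xi,\eta]$ act on $V\otimes V$ by
$$s=T\otimes1,\quad t=1\otimes T,\quad \xi=b\otimes1,\quad \eta=1\otimes b.$$
Let $\pi:V\otimes V\to V$ be the bracket, and let $I$ be the ideal of all polynomials $f$ with $\pi\circ f=0$. It is homogeneous for the grading in which $s,t$ have degree $e$ and $\xi,\eta$ have degree $n$. By (\ref{Q}), $I$ contains $Q(s,\xi)$ and $Q(t,\eta)$. Since $T$ and $b$ are derivations,
$$\pi\circ Q(s+t,\xi+\eta)=Q(T,b)\circ\pi=0,$$
so $I$ also contains $Q(s+t,\xi+\eta)$.

\smallskip
\noindent{\bf Claim 2.} $I\cap\F[s,t]\ne0$.

Otherwise, by the Nullstellensatz, these three polynomials have a common zero $(\xi,\eta)$ in the algebraic closure of $\F(s,t)$. Thus
$$\xi^e=\lambda s^n,\qquad \eta^e=\lambda' t^n,\qquad (\xi+\eta)^e=\lambda''(s+t)^n,$$
where $\lambda,\lambda',\lambda''\in\overline\F^{\,*}$ are roots of $\mu$. Write $n/e=p^ju/v$, where $j\in\Z$ and $u,v$ are coprime positive integers prime to $p$. Then $u$ divides $n$, and $u\ne v$ by Claim 1. Put $\alpha=\xi^{p^{-j}}$ and $\beta=\eta^{p^{-j}}$, so that $\alpha+\beta=(\xi+\eta)^{p^{-j}}$. We have $(\alpha^v/s^u)^{n/u}=\xi^e/s^n=\lambda$, and similarly for the other two equations. Hence
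$$\alpha^v=cs^u,\qquad \beta^v=c't^u,\qquad (\alpha+\beta)^v=c''(s+t)^u$$
for some $c,c',c''\in\overline\F^{\,*}$.

Since $p\nmid v$, the elements $\alpha,\beta$ are separable over $\overline\F(s,t)$, so $\partial=\partial/\partial s$ extends to the field they generate. Differentiating the three equations gives
$$\partial\alpha=\frac uv\cdot\frac\alpha s,\qquad \partial\beta=0,\qquad \partial(\alpha+\beta)=\frac uv\cdot\frac{\alpha+\beta}{s+t}.$$
As $p\nmid u$, it follows that $\alpha t=\beta s$. Taking $v$-th powers, we get $cs^ut^v=c't^us^v$. This forces $u=v$, a contradiction, and Claim 2 is proved.

\smallskip
So $I$ contains a nonzero homogeneous polynomial $R(s,t)$. Over $\overline\F$, up to a scalar, $R$ is a product of factors $s$, $t$ and $s-\zeta t$ with $\zeta\ne0$. Each $\zeta$ is a root of unity, because $\F$ is algebraic over $\F_p$. Choose $q=q_0p^k$ such that $q_0\ge1$, $\zeta^{q_0}=1$ for all these $\zeta$, and $p^k\ge\deg R$. Then $R$ divides $s^qt^q(s^q-t^q)$, which therefore lies in $I$.

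Take a nonzero homogeneous $z\in V$ and put $z_i=T^{qi}z$. These elements are nonzero and have distinct degrees. The relation just obtained says that
$$[z_{i+1},z_j]=[z_i,z_{j+1}]\qquad(i,j\ge1).$$
Hence $[z_{2i},z_{2j}]=[z_{i+j},z_{i+j}]=0$ for all $i,j\ge1$. So $z_2,z_4,\ldots$ span an infinite dimensional graded abelian subalgebra, contrary to our assumption. \qed

\medskip
\noindent{\bf Remark.}
Theorem \ref{width} fails in characteristic zero. The positive Witt algebra $t^2\mathbb C[t]\frac d{dt}$ has width one and has no abelian subalgebra of dimension two.

\subsection{Lie algebras of operators}

\begin{prop}
Let $L$ be an infinite dimensional Lie algebra. Then $U(L)$ is not Noetherian in each of the following cases.

{\rm(1)} $L$ is a Lie subalgebra of an associative algebra of finite Gelfand--Kirillov dimension.

{\rm(2)} $L$ is a subalgebra of $\operatorname{Der}A$, where $A$ is a finitely generated algebra of polynomial growth, not necessarily associative.

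{\rm(3)} For every finite dimensional $X\subset L$ there are $C>0$ and $0<\beta<1$ such that $\dim(\F+X+\cdots+X^n)\le\exp(Cn^\beta)$ in $U(L)$ for all $n\ge1$.
\end{prop}

\noindent{\bf Proof.}
By Theorem \ref{main}, it suffices to show that $L$ has polynomial growth.

(1) We have $X_n\subset X+X^2+\cdots+X^n$.

(2) Let $Y$ be a finite dimensional generating subspace of $A$, and let $A_m$ be the span of the products of at most $m$ elements of $Y$. Choose $s\ge1$ with $X(Y)\subset A_s$. Then $X(A_m)\subset A_{m+s-1}$, so $X_n(Y)\subset A_{ns}$. A derivation is determined by its restriction to $Y$, whence $\gamma_X(n)\le\dim Y\cdot\dim A_{ns}$.

(3) Let $d=\gamma_X(n)$. The $2^d$ ordered square-free monomials in a basis of $X_n$ are linearly independent, and they lie in $\F+X+\cdots+X^{nd}$. So $d\log2\le C(nd)^\beta$, which gives $d=O(n^{\beta/(1-\beta)})$. \qed

\subsection{Lie superalgebras and Lie rings}

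For $p>2$ we include $[x,[x,x]]=0$, for odd $x$, in the definition of a Lie superalgebra. Then the PBW theorem holds.

\begin{prop}
Let $p>2$, and let $L=L_{\bar0}\oplus L_{\bar1}$ be an infinite dimensional Lie superalgebra whose even part has slow growth. Then $U(L)$ is not Noetherian.
\end{prop}

\noindent{\bf Proof.}
If $L_{\bar0}$ is infinite dimensional, use Theorem \ref{main} and the freeness of $U(L)$ over $U(L_{\bar0})$. Otherwise the centralizer in $L_{\bar1}$ of each odd element has finite codimension. So there are linearly independent odd elements $x_1,x_2,\ldots$ with $[x_i,x_j]=0$ for $i\ne j$. The elements $x_i$ and $[x_i,x_i]$ with $i\le n$ span a subalgebra $K(n)$ which does not contain $x_{n+1}$. By the PBW theorem $L\cap U(L)K(n)=K(n)$, so the left ideals $U(L)K(n)$ form a strictly ascending chain. \qed

\medskip
Reduction modulo $p$ gives a statement about integral forms in characteristic zero. It applies, for example, to $R=\Z$.

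\begin{prop}
Let $R$ be an integral domain with fraction field $E$, having a maximal ideal $\mathfrak m$ whose residue field has positive characteristic. Let $L$ be a Lie algebra over $R$ which is a free $R$-module of infinite rank. If $E\otimes_RL$ has polynomial growth, then $U_R(L)$ is not Noetherian.
\end{prop}

\noindent{\bf Proof.}
The algebra $U(L/\mathfrak mL)$ is a quotient of $U_R(L)$, and $L/\mathfrak mL$ is infinite dimensional. Elements of $L$ which are linearly independent modulo $\mathfrak m$ have a nonzero maximal minor, so they are linearly independent over $E$. Applying this to the Lie monomials in lifts of finitely many elements, we see that $L/\mathfrak mL$ has polynomial growth. Now apply Theorem \ref{main}. \qed

\medskip
\noindent{\bf Remarks.}
1. Suppose that $L$ is a counterexample to the conjecture in characteristic $p$. By Theorem \ref{dich} and Proposition \ref{free}, every infinite dimensional subquotient of $L$ has a finitely generated subalgebra of growth at least $n^{(1/2-o(1))\log_pn}$.

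2. If such an $L$ is positively graded with finite dimensional components, then its growth is also subexponential. This follows from the theorem of Stephenson and Zhang \cite{SZ} that a Noetherian $\mathbb N$-graded algebra with finite dimensional components has subexponential growth. Thus for these algebras only the range between the two bounds remains open.

\end{document}
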